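\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Stronger Inapproximability of Ulam Rank Aggregation\\ for Four Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given several rankings, the \emph{Ulam median} problem asks for a ranking of least total Ulam distance to them, and the \emph{Ulam center} problem asks for one of least maximum distance. We show that both problems are $\mathrm{NP}$-hard to approximate within any factor below $109/104\approx1.048$, already for four rankings. The best previous bound, for any number of rankings, was $35/34\approx1.029$ [Azgor, Chakraborty, Cuong, Das, Habib, Nguyen, 2026]. Our reduction encodes parity constraints by cycles that run through three or four of the inputs, and it reuses the symbols that keep one variable consistent to check other constraints.

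We also limit how far such bounds can go. The median of four rankings has a randomized $9/8$-approximation in quasi-polynomial time, whereas the best previous guarantee was $5/4$, in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rank aggregation is the task of summarizing several conflicting orderings of the same items by a single ordering. It is a basic problem in voting and in web search~\cite{DKNS01}. The \emph{median} objective measures a summary by the sum of its distances to the inputs, and the \emph{center} objective by the largest of these distances. We consider the \emph{Ulam distance}, which counts how many items must be removed and reinserted to turn one ranking into another.

For an unrestricted number of rankings, $\mathrm{NP}$-hardness was shown by Bachmaier et al.~\cite{BBGH15} for the center and by Fischer et al.~\cite{FGHK25} for the median. The median can be approximated within $1.968$~\cite{CDN26}. For three rankings, both problems are solvable in polynomial time~\cite{CDK21,CGJ21}.

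The case of four rankings was understood only recently. Habib~\cite{Habib26} proved that the median is $\mathrm{NP}$-hard, and Azgor et al.~\cite{ACCDN26} proved inapproximability up to $51/50$. The merged paper~\cite{ACCDHN26} raised the factor to $35/34$ for both objectives. To our knowledge this is the strongest bound in the literature, even when the number of inputs is unrestricted. The same paper gives a $5/4$-approximation for the median of four rankings and asks to narrow the gap between algorithms and hardness. This leaves the following question.

\begin{center}
\emph{Where between $35/34$ and $5/4$ does the median of four rankings become hard to approximate?}
\end{center}

We narrow this interval from both sides.

\subsection{Our results}

Our main theorem raises the inapproximable relative error from $1/34$ to $5/104$, an increase of more than $60\%$.

\begin{theorem}\label{thm:median}
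Let $0<\varepsilon<5/104$ be a constant. Approximating the Ulam median of four permutations within a factor of $109/104-\varepsilon$ is $\mathrm{NP}$-hard.
\end{theorem}

As in~\cite{ACCDHN26}, the only $\mathrm{NP}$-hardness result we start from is H{\aa}stad's theorem on linear equations. A known reduction carries the bound over to the center.

\begin{theorem}\label{thm:center}
Let $0<\varepsilon<5/104$ be a constant. Approximating the Ulam center of four permutations within a factor of $109/104-\varepsilon$ is $\mathrm{NP}$-hard.
\end{theorem}

We do not claim that $109/104$ is optimal. However, the error $5/104$ in Theorem~\ref{thm:median} cannot be multiplied by more than $2.6$, unless $\mathrm{NP}$ has randomized quasi-polynomial-time algorithms.

\begin{theorem}\label{thm:algorithm}
There is a randomized algorithm that, given four permutations of $d$ symbols, runs in time $d^{O(\log d)}$ and outputs a permutation whose expected median cost is at most $9/8$ times the optimum.
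\end{theorem}

\subsection{Technical overview}

The figures in this overview are meant as motivation. The proofs do not rely on them.

\paragraph{Symbols as wires.}
Suppose a symbol occurs at one location in two of the inputs and at a distant location in the other two. A median pays $2$ for the symbol if it matches it twice at either location, and $3$ otherwise. We call such a symbol a \emph{wire}. Wires, and the long anchor strings that keep locations apart, come from earlier reductions~\cite{FGHK25,ACCDHN26}. The reduction of~\cite{ACCDHN26} spends eight wires on each equation $x\oplus y\oplus z=b$. One end of each wire checks the equation, and the other keeps a variable consistent. A satisfied equation costs $17$ and a violated one costs $18$. About half of the equations are violated in a no-instance, which gives $17.5/17=35/34$. We bring the cost of a satisfied equation down to $52/5$.

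\paragraph{Parity from cycles.}
Three symbols that are matched in the input pairs $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ can be cyclically ordered although no two of them are inverted. The median must then give up one of them, so the triple acts as a clause. We chain such clauses into a long periodic \emph{strip}. Each period has four blocks for $x$, two for $y$ and two for $z$, and its four clauses are the four violating assignments. A satisfying assignment loses no wire at all.

\paragraph{Putting both ends to work.}
Consecutive $x$-blocks exclude each other. We can therefore wire them directly to the $x$-blocks of other strips, which takes two wires per period instead of four.

The $y$- and $z$-blocks do need partners that hold a consistent value. We let the fourth input store that value, and we place these partners, called \emph{pins}, inside the strips. There two families of pins close cycles through all four inputs, and so they enforce the equation a second time. This lets us reduce the weight of a $z$-block from $1$ to some $\lambda<1$. To evade a violated clause at $z$, the median must give up a $z$-block and also pins that carry $(1+\lambda)/2$ wires. Up to half of these wires may be rescued at their other ends. The penalty is thus still $1$ provided that $\lambda+(1+\lambda)/4\ge1$, that is, for $\lambda=3/5$. A period now uses $2+2+2\lambda=26/5$ wires, and the ratio becomes $(52/5+1/2)/(52/5)=109/104$.

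\paragraph{Soundness.}
Since every wire now works at both ends, damage done in one strip can make cheating cheaper in another. The loss is a quadratic function of the choices made in the strips. We bound it below by a sum of linear terms, one per strip. The reason this is possible is that, in a no-instance, a typical variable sees about half of its equations violated, whichever assignments we decode.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Constants hidden by $O(\cdot)$ are absolute.

\paragraph{Ulam median and center.}
For permutations $\sigma,\pi$ of $d$ symbols, let $\U(\sigma,\pi)=d-\LCS(\sigma,\pi)$, where $\LCS$ is the length of a longest common subsequence. For $\Pi=(\pi_1,\dots,\pi_k)$, let $\cost_\Pi(\sigma)=\sum_i\U(\sigma,\pi_i)$. The minimum of this cost over all permutations $\sigma$ is $\OPT_{\rm med}(\Pi)$, and the minimum of the radius $\max_i\U(\sigma,\pi_i)$ is $\OPT_{\rm ctr}(\Pi)$. Once a common subsequence of $\sigma$ and $\pi_i$ is fixed, we say that its symbols are \emph{matched} in $\pi_i$.

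\paragraph{\textsc{Max-E3-Lin-2}.}
An instance is a list of equations $x\oplus y\oplus z=b$, each on three distinct variables from a set $V$ of size $n$. Its \emph{value} is the largest fraction of equations that one assignment satisfies.

\begin{theorem}[{H{\aa}stad~\cite[Theorem 5.4]{Hastad01}}]\label{thm:hastad}
For each constant $0<\eta<1/4$, deciding whether an instance has value at least $1-\eta$ or at most $1/2+\eta$ is $\mathrm{NP}$-hard.
\end{theorem}

We list every equation in all six orders of its variables, and obtain a list $\mathcal E$ of tuples $(x,y,z,b)$ with the same value. In a uniformly random tuple, $x$, $y$ and $z$ then have a common distribution $\mu$. We assume that $\mu(v)>0$ for all $v\in V$. The next lemma is a standard polarization argument.

\begin{lemma}\label{lem:half}
Suppose that $\mathcal E$ has value at most $1/2+\eta$. Let $f_1,f_2,f_3:V\to\{0,1\}$, and let $\nu$ be the indicator that a random tuple has $f_1(x)\oplus f_2(y)\oplus f_3(z)\ne b$. Then
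\[
\sum_{v\in V}\mu(v)\,\bigl|\E[\nu\mid x=v]-\tfrac12\bigr|\le5\eta,
\]
and the same holds with $y$ or $z$ in place of $x$. In particular, $\E[\nu]\ge1/2-5\eta$.
\end{lemma}

\begin{proof}
The form $\Lambda(F,G,H)=\E[(-1)^bF(x)G(y)H(z)]$ is trilinear and symmetric. For $F:V\to\{\pm1\}$, the hypothesis applied to $F$ and to $-F$ gives $|\Lambda(F,F,F)|\le2\eta$. Each equation has distinct variables, so $\Lambda(F,F,F)$ is affine in each $F(v)$, and the bound extends to all $F:V\to[-1,1]$. Now use the identity
\[
24\,\Lambda(F,G,H)=\sum_{s,t\in\{\pm1\}}st\,\Lambda(J_{s,t},J_{s,t},J_{s,t}),\qquad J_{s,t}=F+sG+tH .
\]
For $\pm1$-valued $F,G,H$ it gives $|\Lambda(F,G,H)|\le4\cdot27\cdot2\eta/24=9\eta$. Take $G=(-1)^{f_2}$, $H=(-1)^{f_3}$, and $F(v)=(-1)^{f_1(v)}$ times the sign of $\E[1-2\nu\mid x=v]$. Then $\Lambda(F,G,H)$ is twice the sum in the statement. The other two positions are symmetric.
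\end{proof}

\section{A Framework of Blocks and Wires}\label{sec:framework}

We represent the four inputs by four \emph{lines}, numbered $1$ to $4$. A \emph{piece} is a finite set of \emph{blocks}. Every block lies on exactly two lines, and every line carries a linear order of the blocks of the piece that lie on it. A \emph{layout} is a sequence of disjoint pieces together with a multiset of \emph{wires}. A wire joins two blocks that belong to different pieces and lie on complementary pairs of lines.

A set $S$ of blocks is \emph{acyclic} if, in each piece, the blocks of $S$ have a linear order that agrees with all four lines. We call such an order a \emph{witness}. Blocks in $S$ are \emph{live} and all others are \emph{dead}. A wire is \emph{lost} if both its ends are dead, and $\loss(S)$ is the number of lost wires.

\begin{lemma}\label{lem:layout}
From a layout with $N$ wires one can construct, in polynomial time, an instance $\Pi$ of four permutations with
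\[
\OPT_{\rm med}(\Pi)=2N+\min_{S\text{ acyclic}}\loss(S).
\]
\end{lemma}

\begin{proof}
Make each wire a symbol, and replace each block by the string of its wires in a fixed order. To form $\pi_i$, write out line $i$ of each piece in turn. Between consecutive pieces insert an \emph{anchor}, a string of $3N+1$ fresh symbols that is the same in all four inputs. Every wire has exactly one end on each line, so each $\pi_i$ is a permutation.

Let $S$ be acyclic. Write out the live blocks of each piece in the order of a witness, with the anchors between the pieces. If a wire appears twice, delete one copy. The anchors and the remaining symbols from blocks on line $i$ form a common subsequence with $\pi_i$. Now insert the lost wires so that they extend the common subsequence with $\pi_1$. Lost wires are matched once, the other wires twice, and anchor symbols four times. Hence $\OPT_{\rm med}(\Pi)\le2N+\loss(S)\le3N$.

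Conversely, let $\sigma$ be optimal and fix a longest common subsequence with each input. Since the cost is at most $3N$, each anchor has a symbol that is matched in all four inputs. Choose one such symbol per anchor. They cut $\sigma$ into intervals, one for each piece. A wire matched in $\pi_i$ must lie in the interval of the piece that contains its end on line $i$. So every wire is matched only on the lines of one of its ends. Let $S$ consist of the blocks that contain a wire matched on both lines of the block. Pick one such wire in each of these blocks. The order of the picked wires in $\sigma$ is a witness, so $S$ is acyclic. Each wire costs at least $2$, and each lost wire at least $3$. Thus $\cost_\Pi(\sigma)\ge2N+\loss(S)$.
\end{proof}

\section{The Parity Strip}\label{sec:strip}

Fix an integer $K\ge5$ and a tuple $(x,y,z,b)$. The \emph{strip} of this tuple is a piece. We call its lines \emph{tracks}, because we will later assign them to the lines of a layout in all possible ways. Each block has a variable and a \emph{label} in $\{0,1\}$. For $i\in[2K]$, $c\in\{0,1\}$ and $t\in[K]$, the blocks are as follows, with labels taken modulo $2$.
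\begin{center}
\begin{tabular}{lccccc}
\toprule
block & $X_i^c$ & $Y_i$ & $Z_i$ & $A_{i,t}$ & $B_{i,t}$\\
\midrule
variable & $x$ & $y$ & $z$ & $z$ & $z$\\
label & $c$ & $i$ & $i+b+1$ & $i+b+1$ & $i+b+1$\\
tracks & $1,2$ & $1,3$ & $2,3$ & $3,4$ & $2,4$\\
\bottomrule
\end{tabular}
\end{center}
The blocks $A_{i,t}$ and $B_{i,t}$ are the \emph{pins} of index $i$. Each of the five families $X,Y,Z,A,B$ has equally many blocks of either label. The first three tracks are ordered as follows, where products denote concatenation and $X_0^1$ is omitted:
\begin{align*}
\text{track 1:}&\quad \Bigl(\prod_{i=1}^{2K}X_i^0\,Y_i\,X_{i-1}^1\Bigr)X_{2K}^1,\\
\text{track 2:}&\quad \prod_{i=1}^{2K}X_i^1\,B_{i,1}\cdots B_{i,K}\,Z_i\,X_i^0,\\
\text{track 3:}&\quad \prod_{i=1}^{2K}Y_i\,A_{i,1}\cdots A_{i,K}\,Z_i.
\end{align*}
The \emph{$c$-list} is the concatenation of the strings $A_{i,1}B_{i,1}\cdots A_{i,K}B_{i,K}$ over those $i$, in increasing order, whose pins have label $c$. Track 4 is the $0$-list followed by the $1$-list.

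It helps to view the blocks other than pins as a \emph{chain}
\[
Y_1,\ X_1^0,\ Z_1,\ X_1^1,\ Y_2,\ X_2^0,\ Z_2,\ X_2^1,\ \dots,\ Z_{2K},\ X_{2K}^1 .
\]
Each $X$-block but the last forms a \emph{clause} with its two neighbors in the chain. The clauses are $\{Y_i,X_i^0,Z_i\}$ and $\{Z_i,X_i^1,Y_{i+1}\}$. In every clause the labels sum to $b+1$ modulo $2$, so they spell out a violating assignment.

\begin{lemma}\label{lem:honest}
Assign values to $x,y,z$, and let $S$ be the set of blocks whose label equals the value of their variable. If the equation is satisfied, then $S$ is acyclic. In any case, $S$ without its $Y$-blocks is acyclic.
\end{lemma}

\begin{proof}
Put $D_i=A_{i,1}B_{i,1}\cdots A_{i,K}B_{i,K}Z_i$. Order $S$ according to $\prod_i D_iX_i^0Y_i$ if $x=0$, and according to $Y_1\prod_iY_{i+1}X_i^1D_i$ if $x=1$, omitting $Y_{2K+1}$. This agrees with tracks 1 and 2. It agrees with track 4 because all pins in $S$ have the same label. On track 3 it can fail only if $S$ contains both $Y_i$ and $D_i$ in the first case, or both $Y_{i+1}$ and $D_i$ in the second. Then $S$ contains a whole clause, and the equation is violated.
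\end{proof}

\begin{lemma}\label{lem:obstruction}
Every acyclic set has the following properties.
\begin{enumerate}
\item[(i)] Two $X$-blocks that are consecutive among the $X$-blocks of the chain are not both live.
\item[(ii)] Every clause has a dead block.
\item[(iii)] If the $X$-block and the $Y$-block of a clause containing $Z_i$ are live, then at least $K-1$ pins of index $i$ are dead.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $<_j$ for the order of track $j$. Both $X_i^0$ and $X_{i+1}^0$ precede $X_i^1$ on track 1 and follow it on track 2. This gives (i). The cycles
\[
X_i^0<_1Y_i<_3Z_i<_2X_i^0\qquad\text{and}\qquad X_i^1<_2Z_i<_3Y_{i+1}<_1X_i^1
\]
give (ii). For (iii), let $A_{i,t}$ and $B_{i,t'}$ be live. In the first kind of clause, $B_{i,t'}<_2X_i^0<_1Y_i<_3A_{i,t}$, so track 4 forces $t'<t$. In the second kind, $A_{i,t}<_3Y_{i+1}<_1X_i^1<_2B_{i,t'}$, so $t\le t'$. Either way, at most $K+1$ of the $2K$ pins of index $i$ are live.
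\end{proof}

\paragraph{The local inequality.}
Fix an acyclic set and a \emph{reference bit} $\rho_F$ for each family $F\in\{X,Y,Z,A,B\}$. A block is \emph{true} if its label equals the reference bit of its family, and \emph{false} otherwise. Define
\[
u_F=\text{fraction of true $F$-blocks that are dead},\qquad
w_F=\text{fraction of false $F$-blocks that are live}.
\]
For $F\in\{Z,B\}$, let $\nu_F$ be the indicator of $\rho_X\oplus\rho_Y\oplus\rho_F\ne b$. Put $\nu=\frac35\nu_Z+\frac25\nu_B$. We keep two indicators because the $Z$-blocks and the pins may be decoded to different values of $z$.

\begin{lemma}\label{lem:local}
Suppose that $\rho_A=\rho_B$, or that all $X$-blocks are dead, or that all $Y$-blocks are dead. Then $w_X\le u_X$. Moreover, there is a number $g\in[0,\nu]$ with $g\le2u_X-w_X+O(1/K)$ such that
\begin{align*}
C_X&:=\tfrac12(2u_X-w_X+g),\\
C_P&:=u_Y+\tfrac35u_Z+\tfrac25\nu_B(u_A+u_B)-\tfrac12(1-\nu_Z)\bigl(w_Y+\tfrac35w_Z\bigr)
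\end{align*}
satisfy $C_X+C_P\ge\nu-O(1/K)$.
\end{lemma}

\begin{proof}
The blocks $X_i^0$ and $X_i^1$ are never both live, so $w_X\le u_X$.

Say that $X_i^c$ has \emph{kind 1} if $i+c\equiv\rho_Y\pmod2$, and \emph{kind 2} otherwise. Thus kind 1 means that the neighboring $Y$-block is true. Define $u_1,w_1$ and $u_2,w_2$ like $u_X,w_X$, but within one kind. Then $u_X=(u_1+u_2)/2$ and $w_X=(w_1+w_2)/2$. We take $g=\nu u_1$.

The chain consists of $K$ periods of eight blocks. Each period has one true and one false block from each of $Y$, $Z$, kind 1 and kind 2. Suppose an inequality between live and dead indicators holds in a window of at most eight consecutive blocks and in all its translates by whole periods. Averaging then gives the same inequality for the corresponding fractions, up to an error $O(1/K)$ from the ends of the chain. We write $\lesssim$ and $\gtrsim$ for inequalities with such an error.

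The two $X$-blocks nearest to a false $X$-block are true and have different kinds. By Lemma~\ref{lem:obstruction}(i), both $w_1$ and $w_2$ are $\lesssim u_2$. Hence
\begin{equation}\label{eq:u1}
2u_X-w_X=u_1+u_2-\tfrac12(w_1+w_2)\gtrsim u_1\ge g.
\end{equation}

Next consider the clauses of the true $X$-blocks of kind 1. There are at least $K-1$ of them, they are disjoint, and their $Y$-blocks are true. Their $Z$-blocks and the associated pins have label $\rho_X\oplus\rho_Y\oplus b\oplus1$. This label equals $\rho_Z$ if $\nu_Z=1$, and it equals $\rho_B$ if $\nu_B=1$. We claim that
\begin{equation}\label{eq:viol}
\nu_Z(u_1+u_Y+u_Z)\gtrsim\nu_Z,\qquad \nu_B(u_1+u_Y+u_A+u_B)\gtrsim\nu_B .
\end{equation}
The first bound is Lemma~\ref{lem:obstruction}(ii). For the second, let $\nu_B=1$. At least $K(1-u_1-u_Y)-1$ of these clauses have a live $X$-block and a live $Y$-block. If there is such a clause, then $\rho_A=\rho_B$, and by Lemma~\ref{lem:obstruction}(iii) each one accounts for $K-1$ dead true pins. Each family of pins has $K^2$ true blocks, so the bound follows.

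\emph{Case $\nu_Z=1$.} By~\eqref{eq:u1} we have $C_X\gtrsim g=\nu u_1$. Using $u_Y\ge\nu u_Y$ and then~\eqref{eq:viol}, we get
\[
C_X+C_P\gtrsim\tfrac35(u_1+u_Y+u_Z)+\tfrac25\nu_B(u_1+u_Y+u_A+u_B)\gtrsim\nu .
\]

\emph{Case $\nu_Z=0$.} Now $\nu=\frac25\nu_B$. Subtract $\frac25\nu_B(u_1+u_Y+u_A+u_B)$ from $C_X+C_P$, and use $\nu_B\le1$. By~\eqref{eq:viol}, it suffices to prove
\begin{equation}\label{eq:goal}
\tfrac12w_Y+\tfrac3{10}w_Z+\tfrac14(w_1+w_2)\lesssim\tfrac3{10}u_1+\tfrac12u_2+\tfrac35(u_Y+u_Z).
\end{equation}
In this case every clause has an odd number of false blocks. So the chain, read in one of its two directions, repeats the pattern
\[
Y^{\sf t},\ X_{(1)}^{\sf f},\ Z^{\sf t},\ X_{(2)}^{\sf t},\ Y^{\sf f},\ X_{(2)}^{\sf f},\ Z^{\sf f},\ X_{(1)}^{\sf t},\ Y^{\sf t},\ \dots
\]
Here superscripts mark true and false blocks, and subscripts give the kind. We derive three inequalities:
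\begin{align}
w_Y+w_Z+w_2&\lesssim u_1+u_2+u_Y+u_Z,\label{eq:a}\\
w_Y+w_1&\lesssim u_2+u_Y+u_Z,\label{eq:b}\\
w_1&\lesssim u_Y+u_Z.\label{eq:c}
\end{align}
For~\eqref{eq:a}, use the window from $Z^{\sf t}$ to the next $Y^{\sf t}$. If $X_{(2)}^{\sf f}$ is live, then both true $X$-blocks are dead and at most one of $Y^{\sf f},Z^{\sf f}$ is live. If it is dead, apply Lemma~\ref{lem:obstruction}(ii) to the disjoint clauses of the two true $X$-blocks. For~\eqref{eq:b}, use the window from $Y^{\sf t}$ to $Y^{\sf f}$. If $X_{(1)}^{\sf f}$ is live, then $X_{(2)}^{\sf t}$ is dead, and so is one of $Y^{\sf t},Z^{\sf t}$. If it is dead, apply Lemma~\ref{lem:obstruction}(ii) to the clause of $X_{(2)}^{\sf t}$. Inequality~\eqref{eq:c} comes from the clause of $X_{(1)}^{\sf f}$.

Add \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} with weights $\frac3{10}$, $\frac15$ and $\frac1{10}$. The result is~\eqref{eq:goal} with $\frac3{10}$ in place of $\frac14$, which is stronger.
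\end{proof}

\section{The Reduction from \textsc{Max-E3-Lin-2}}\label{sec:reduction}

Let $K$ be a large constant, put $\eta=1/K$, and let $\mathcal E$ be an instance from Theorem~\ref{thm:hastad}.

\paragraph{Pieces.}
The layout has a piece $H(v,p)$ for each variable $v$ and each line $p$. It is built in $R=12nK$ identical \emph{rounds}. A round has one strip for each tuple $(x,y,z,b)\in\mathcal E$ and each permutation $\theta=(\theta_1,\dots,\theta_4)$ of $[4]$. This strip goes into $H(z,\theta_4)$, with track $j$ placed on line $\theta_j$.

Order the strips of $H(v,p)$ by round, and in a fixed way within a round. On each line $q\ne p$, concatenate their tracks in this order. On line $p$, put all their $0$-lists in this order, followed by all their $1$-lists in this order. The blocks of a single strip are then ordered exactly as in Section~\ref{sec:strip}.

\paragraph{Ports.}
We partition the blocks of each round into \emph{ports}. For a variable $v$, a set $\tau$ of two lines, and an ordered pair $(p,q)$ of distinct lines, define:
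\begin{itemize}
\item $\mathsf X(v,\tau)$: the $X$-blocks of strips with $x=v$ and $\{\theta_1,\theta_2\}=\tau$;
\item $\mathsf Y(v,p,q)$: the $Y$-blocks of strips with $y=v$ and $(\theta_2,\theta_4)=(p,q)$;
\item $\mathsf Z(v,p,q)$: the $Z$-blocks of strips with $z=v$ and $(\theta_1,\theta_4)=(p,q)$;
\item $\mathsf P(v,p,q)$: the pins of $H(v,p)$ that lie on line $q$. These are the $A$-pins of strips with $z=v$ and $(\theta_4,\theta_3)=(p,q)$, and the $B$-pins of strips with $z=v$ and $(\theta_4,\theta_2)=(p,q)$.
\end{itemize}
All strips that contribute to a given port contribute the same number of blocks, half with each label. We write $\av{\cdot}$ for the average over the strips contributing to a port.

A \emph{random port} of one of the four types has $v\sim\mu$ and a uniform $\tau$ or $(p,q)$. A uniform strip contributing to a random port is a uniform strip of the round. For type $\mathsf P$, the contributed family is $A$ or $B$ with equal probability, independently of the strip.

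\paragraph{Wires.}
Within each round, we connect the following pairs of ports. Each connection is called a \emph{bundle}.
\begin{center}
\begin{tabular}{lccc}
\toprule
bundle & number per variable & weight of each & total weight\\
\midrule
$\mathsf X(v,\tau)$ with $\mathsf X(v,[4]\setminus\tau)$ & $3$ & $2\mu(v)/3$ & $2$\\
$\mathsf P(v,p,q)$ with $\mathsf Y(v,p,q)$ & $12$ & $\mu(v)/6$ & $2$\\
$\mathsf P(v,p,q)$ with $\mathsf Z(v,p,q)$ & $12$ & $\mu(v)/10$ & $6/5$\\
\bottomrule
\end{tabular}
\end{center}
For a bundle of weight $\omega$, let $M$ be the number of pairs of blocks with \emph{opposite} labels, one from each port. Join each such pair by $\lceil\omega Q/M\rceil$ parallel wires, where $Q$ is $K$ times the sum of $M$ over the bundles of one round. The bundle gets at least $\omega Q$ wires, and rounding adds at most $Q/K$ wires per round. So the number $N$ of wires satisfies
\begin{equation}\label{eq:N}
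\tfrac{26}5RQ\le N\le\bigl(\tfrac{26}5+\tfrac1K\bigr)RQ .
\end{equation}

This is a valid layout. The blocks of $\mathsf P(v,p,q)$ lie on lines $p,q$ in $H(v,p)$. Those of $\mathsf Y(v,p,q)$ and $\mathsf Z(v,p,q)$ lie on the other two lines, in pieces $H(\cdot,q)$. The blocks of $\mathsf X(v,\tau)$ lie on the lines in $\tau$, in pieces $H(\cdot,p)$ with $p\notin\tau$. Hence every wire joins different pieces and complementary pairs of lines. The layout has polynomial size.

\begin{lemma}[Completeness]\label{lem:complete}
If $\mathcal E$ has value at least $1-\eta$, then some acyclic set has loss at most $2RQ/K$.
\end{lemma}

\begin{proof}
Let $f$ be an optimal assignment. Select every block whose label is the $f$-value of its variable, except for the $Y$-blocks of strips whose equation is violated. In each piece, concatenate the witnesses given by Lemma~\ref{lem:honest}. All live pins of $H(v,p)$ have label $f(v)$, so the result agrees with line $p$ as well as with the other lines.

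A wire joins blocks of the same variable with opposite labels. It is therefore lost only if one of its ends is a discarded $Y$-block. Such blocks make up at most an $\eta/2$ fraction of all $Y$-blocks, and their bundles have total weight $2$. A round thus loses at most $\eta Q+Q/K$ wires.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\mathcal E$ has value at most $1/2+\eta$, then every acyclic set has loss at least $(1/2-O(1/K))RQ$.
\end{lemma}

\begin{proof}
Fix an acyclic set and a witness in each piece.

\paragraph{Step 1: finding clean rounds.}
Cut the witness of $H(v,p)$ just after its last live pin of label $0$, or at the start if there is no such pin. Call the live blocks before the cut \emph{early} and the others \emph{late}. By the order on line $p$, live pins of label $0$ are early and live pins of label $1$ are late.

On a line $q\ne p$, the early blocks precede the late ones and the rounds appear in order. So at most one round has both early and late blocks on line $q$ of $H(v,p)$. Call a round \emph{clean} if this happens to it for no triple $(v,p,q)$. There are $12n$ triples, so at least $(1-1/K)R$ rounds are clean.

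From now on we work in one clean round. Let $\Phi$ be the sum, over its bundles, of the weight of the bundle times the fraction of its wires that are lost. The round loses at least $\Phi Q$ wires, so it suffices to show $\Phi\ge1/2-O(1/K)$.

\paragraph{Step 2: decoding.}
Let $s(v,p,q)=1$ if the round has a late block on line $q$ of $H(v,p)$, and let $s(v,p,q)=0$ otherwise. Cleanness has two consequences.
\begin{enumerate}
\item[(a)] Every live pin in $\mathsf P(v,p,q)$ has label $s(v,p,q)$.
\item[(b)] If the round has a live block of $H(v,p)$ on two lines $q,q'\ne p$, then $s(v,p,q)=s(v,p,q')$.
\end{enumerate}
Give the ports $\mathsf P(v,p,q)$, $\mathsf Y(v,p,q)$ and $\mathsf Z(v,p,q)$ the reference bit $s(v,p,q)$. As the reference bit of an $\mathsf X$-port, take a label that has the most live blocks in the port. Each family of each strip inherits the reference bit of its port.

If a strip has a live $X$-block and a live $Y$-block, then (b) gives
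\[
\rho_B=s(z,\theta_4,\theta_2)=s(z,\theta_4,\theta_1)=s(z,\theta_4,\theta_3)=\rho_A .
\]
So Lemma~\ref{lem:local} applies to every strip, and we use its notation.

For fixed $\theta$, the bit $\rho_X$ depends only on $x$, the bit $\rho_Y$ only on $y$, and $\rho_Z,\rho_B$ only on $z$. Hence Lemma~\ref{lem:half} applies to both $\nu_Z$ and $\nu_B$ for each $\theta$. Define the \emph{deviation} of a port to be $|\av{\nu_Z}-\frac12|+|\av{\nu_B}-\frac12|$. Averaging over $\theta$ and using the triangle inequality, we find that a random port of any type has expected deviation at most $10\eta$. Also, $\E[\nu]\ge1/2-5\eta$ for a random strip.

Finally, consider a bundle. Let $u,u'$ be the dead fractions of the true blocks in its two ports, and $w,w'$ the live fractions of the false blocks. If the two reference bits agree, its wires join true blocks to false blocks, and the fraction lost is
\begin{equation}\label{eq:bundle}
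\tfrac12\bigl(u(1-w')+u'(1-w)\bigr).
\end{equation}
If the bits differ, the fraction lost is $\frac12(uu'+(1-w)(1-w'))$. This equals~\eqref{eq:bundle} plus $\frac12(1-u-w)(1-u'-w')$.

\paragraph{Step 3: bundles between $\mathsf X$-ports.}
In an $\mathsf X$-port, the choice of reference bit gives $w\le1-u$. So~\eqref{eq:bundle} is a lower bound whether or not the bits agree. Lemma~\ref{lem:local} gives $w\le u$, and therefore $w\le1/2$. The same holds for $w'$.

Let $\bar g=\av g$, and let $\delta$ be the deviation of the first port. Lemma~\ref{lem:local} gives $\bar g\le\frac12+\delta$ and $\bar g\le2u-w+O(1/K)$. Hence
\begin{align*}
2u(1-w')&=\bar g(1-w')+(2u-w-\bar g)(1-w')+w(1-w')\\
&\ge\bigl(\bar g-\tfrac12w'-\delta\bigr)+\tfrac12(2u-w-\bar g)+\tfrac12w-O(1/K)\\
&=\av{C_X}+\tfrac12(w-w')-\delta-O(1/K).
\end{align*}
Add the same inequality for the second port. The terms $\pm\frac12(w-w')$ cancel. So the fraction lost is at least a quarter of the sum of $\av{C_X}-\delta-O(1/K)$ over the two ports. These bundles have total weight $2$, so their contribution to $\Phi$ is at least
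\begin{equation}\label{eq:Xpart}
\E[C_X]-O(1/K),
\end{equation}
where the expectation is over a random strip.

\paragraph{Step 4: bundles at pins.}
Fix $(v,p,q)$. Below, averages of quantities with subscript $Y$ are over $\mathsf Y(v,p,q)$, and those with $u_Z$ or $w_Z$ are over $\mathsf Z(v,p,q)$. Let $u$ be the dead fraction of the true pins in $\mathsf P(v,p,q)$. By (a), no false pin is live. By~\eqref{eq:bundle}, the bundles at pins contribute to $\Phi$ the expectation, over a random $(v,p,q)$, of
\[
\av{u_Y}+\tfrac35\av{u_Z}+u\bigl(\tfrac85-h\bigr),\qquad\text{where } h=\av{w_Y}+\tfrac35\av{w_Z}\le\tfrac85 .
\]
Define
\[
h_0=\av{(1-\nu_Z)w_Y}+\tfrac35\av{(1-\nu_Z)w_Z},\qquad \tilde u=\av{\nu_Bu_F}.
\]
The last average is over $\mathsf P(v,p,q)$, and $F\in\{A,B\}$ is the family that the strip contributes to this port. Let $\delta$ be the sum of the deviations of the three ports. Then
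\[
h-h_0\le\tfrac45+\delta,\qquad \tilde u\le u,\qquad \tilde u\le\tfrac12+\delta,\qquad h_0\le\tfrac85,
\]
and consequently
\[
u\bigl(\tfrac85-h\bigr)\ge\tilde u\bigl(\tfrac85-h\bigr)\ge\tilde u\bigl(\tfrac45-h_0-\delta\bigr)\ge\tfrac45\tilde u-\tfrac12h_0-3\delta .
\]
The expectation of $\tilde u$ is $\frac12\E[\nu_B(u_A+u_B)]$, and that of $h_0$ is $\E[(1-\nu_Z)(w_Y+\frac35w_Z)]$. So the bundles at pins contribute at least
\begin{equation}\label{eq:Ppart}
\E[C_P]-O(1/K).
\end{equation}

Adding~\eqref{eq:Xpart} and~\eqref{eq:Ppart} and applying Lemma~\ref{lem:local}, we obtain
\[
\Phi\ge\E[C_X+C_P]-O(1/K)\ge\E[\nu]-O(1/K)\ge\tfrac12-O(1/K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $\Pi$ be the instance that Lemma~\ref{lem:layout} produces from our layout. If $\mathcal E$ has value at least $1-\eta$, then~\eqref{eq:N} and Lemma~\ref{lem:complete} give
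\[
\OPT_{\rm med}(\Pi)\le\bigl(\tfrac{104}{10}+\tfrac4K\bigr)RQ .
\]
If $\mathcal E$ has value at most $1/2+\eta$, then~\eqref{eq:N} and Lemma~\ref{lem:sound} give
\[
\OPT_{\rm med}(\Pi)\ge\bigl(\tfrac{109}{10}-O(1/K)\bigr)RQ .
\]
For a large enough constant $K$, the ratio of these thresholds exceeds $109/104-\varepsilon$. An algorithm with that approximation factor would then decide the problem of Theorem~\ref{thm:hastad}.
\end{proof}

\section{Hardness of Approximation for Ulam Center}\label{sec:center}

We use the cyclic construction of Biedl, Brandenburg and Deng~\cite{BBD09}, which was applied to the Ulam metric in~\cite{CGJ21}. The following form is proved in~\cite{ACCDHN26}.

\begin{lemma}[{\cite[Lemma 6.1]{ACCDHN26}}]\label{lem:center}
Any instance $\Pi$ of $k$ permutations can be turned in polynomial time into an instance $\Pi'$ of $k$ permutations with $\OPT_{\rm ctr}(\Pi')=\OPT_{\rm med}(\Pi)$. A solution of $\Pi'$ with radius $r$ can be turned in polynomial time into a solution of $\Pi$ with median cost at most $r$.
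\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
By Lemma~\ref{lem:center} with $k=4$, an approximation algorithm for the center of four permutations yields one with the same factor for the median of four permutations. Now apply Theorem~\ref{thm:median}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the median of four rankings, every factor below $109/104$ is $\mathrm{NP}$-hard, and the factor $9/8$ is achievable in randomized quasi-polynomial time. The exact threshold remains open, as does a polynomial-time algorithm that beats $5/4$. Our instances consist mostly of anchor symbols, so they do not improve the additive hardness results of~\cite{ACCDHN26}. It would also be interesting to know how much more hardness can be obtained from cycles through five or more rankings.

\paragraph*{AI Disclosure.} This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.

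\appendix
\section{A $9/8$-Approximation for Four Inputs}\label{app:algorithm}

We prove Theorem~\ref{thm:algorithm}. The starting point is the alignment relaxation of~\cite{CDK21}, in which a symbol may be used more than once. We control repeated symbols by splitting the alignment recursively inside a linear program. Recursive splitting of paths is due to Chekuri and P\'al~\cite{CP05}, and linear programs of this general kind appear in~\cite{BLR25,RZ26}.

\paragraph{Walks.}
A \emph{state} $s\in\{0,\dots,d\}^4$ records how many symbols of each input have been read. A \emph{step} $(a,I)$ reads the next symbol of each input in a nonempty set $I\subseteq[4]$. It is allowed if all these symbols equal $a$. A \emph{full walk} leads from $(0,0,0,0)$ to $(d,d,d,d)$, and so has at most $4d$ steps.

The \emph{profile} $\xi$ of a walk has a coordinate $\xi_{a,I}$ for each symbol $a$ and each $I$ with $|I|\ge2$, indicating whether the step $(a,I)$ occurs. For any vector $\xi$ with these coordinates, put
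\[
c_a(\xi)=3-\sum_I(|I|-1)\xi_{a,I},\qquad c(\xi)=\sum_ac_a(\xi),\qquad p_a(\xi)=\sum_{|I|=2}\xi_{a,I}.
\]
Call $\xi\ge0$ \emph{light} if $\sum_I\xi_{a,I}\le1$ for all $a$. For light $\xi$ we have
\begin{equation}\label{eq:light}
c_a(\xi)=3\Bigl(1-\sum_I\xi_{a,I}\Bigr)+\sum_I(4-|I|)\xi_{a,I}\ge2p_a(\xi).
\end{equation}

In a full walk, the sets of the steps on $a$ partition $[4]$. Keep for each symbol one step with the largest set, and list the symbols in the order of these steps. In the resulting permutation, $a$ is matched in all inputs of its kept set. Its cost is thus at most $c_a(\xi)$, unless $a$ is \emph{doubled}, meaning that it has two steps of size two. In that case its cost is at most $c_a(\xi)+1$.

Conversely, take an optimal median with its longest common subsequences. Read its matched symbols in order, each in one step, and read all unmatched occurrences by steps of size one. This gives a full walk whose profile is light and has $c(\xi)\le\OPT_{\rm med}$.

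\paragraph{The linear program.}
Let $\mathcal K_0(s,t)$ be $\{0\}$ if $s=t$. If one step leads from $s$ to $t$, let it consist of the profile of that step. Otherwise let it be empty. Let $\mathcal K_h(s,t)$ be the convex hull of all light vectors $\xi'+\xi''$ with $\xi'\in\mathcal K_{h-1}(s,r)$ and $\xi''\in\mathcal K_{h-1}(r,t)$ for some state $r$. By induction, $\mathcal K_h(s,t)$ contains every light profile of a walk from $s$ to $t$ with at most $2^h$ steps.

We minimize $c$ over $\mathcal K_h((0,0,0,0),(d,d,d,d))$ for $h=\lceil\log_24d\rceil$. The minimizer $\xi^*$ is light and satisfies $c(\xi^*)\le\OPT_{\rm med}$. Apply the standard formulation for the convex hull of a union of polytopes~\cite{Balas98} at every node of the recursion. This gives a linear program of size $(2(d+1)^4)^h\,\mathrm{poly}(d)=d^{O(\log d)}$. Its solution also supplies, at every node, a convex decomposition with one term $\xi'+\xi''$ for each state $r$.

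\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Given $\xi\in\mathcal K_h(s,t)$, we sample a walk from $s$ to $t$ recursively. Draw $(r,\xi',\xi'')$ from the convex decomposition of $\xi$, and then sample the two halves independently from $\xi'$ and $\xi''$. By induction, the expected profile of the walk is $\xi$.

We claim that $a$ is doubled with probability at most $p_a(\xi)/4$. This is clear for $h=0$. For $h>0$, condition on $r$, which determines how many occurrences of $a$ each half reads. If both halves read two, then by independence and lightness $a$ is doubled with probability
\[
p_a(\xi')\,p_a(\xi'')\le\tfrac14\bigl(p_a(\xi')+p_a(\xi'')\bigr)^2\le\tfrac14\,p_a(\xi'+\xi'').
\]
Otherwise one half reads at most one occurrence, so $a$ can be doubled only within the other half. The same bound then follows by induction. Averaging over $r$ proves the claim.

Sample a full walk from $\xi^*$ and turn it into a permutation. By the claim and~\eqref{eq:light}, the expected cost is at most
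\[
c(\xi^*)+\tfrac14\sum_ap_a(\xi^*)\le\tfrac98\,c(\xi^*)\le\tfrac98\OPT_{\rm med}.\qedhere
\]
\end{proof}

\end{document}
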